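\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Steady elastohydrodynamic contacts with prescribed load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steady states with positive film thickness are constructed for the classical model of elastohydrodynamic lubrication, which couples Reynolds' variational inequality to the deformation of an elastic half-space. Speed and load are arbitrary, provided the lubricated region contains the dry contact zone. The solutions are strong for line and point contacts if the viscosity grows at most quadratically with the pressure. For line contacts the laws of Barus and Roelands are covered as well, while for point contacts with the Barus law the pressure is obtained as a measure. For line contacts with a large Barus coefficient, every solution has unbounded pressure.
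\end{abstract}
\maketitle

\section{Introduction}

Rolling bearings, gears, and cams transmit large forces through an oil film that is often much thinner than the elastic deformation of the bodies it separates. The theory of this regime, elastohydrodynamic lubrication, couples Reynolds' equation for the oil to Hertz's theory of contact \cite{Jo85,VL00}. In applications one prescribes the speed and the load, and asks whether a film forms and which pressures it carries.

Let $d=1$ (line contact) or $d=2$ (point contact), and let $\Omega\subset\R^d$ be a bounded domain of class $C^2$. For an incompressible and isothermal lubricant, the dimensionless pressure $p\ge0$ vanishes on $\partial\Omega$ and satisfies
\begin{equation}\label{rey}
\lambda\partial_1h-\dv\Big(\frac{h^3}{\eta(p)}\nabla p\Big)\ge0\quad\text{in }\Omega\,,\quad\text{with equality where }p>0\,.
\end{equation}
The film thickness $h$ and the load $W>0$ are given by
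\begin{align}
h&=c+g+Kp\,,\qquad Kp(x):=\int_\Omega k(x-y)p(y)\rd y\,,\label{gap}\\
W&=\int_\Omega p\rd x\,,\label{load}
\end{align}
where $k(x)=-\pi^{-1}\log|x|$ if $d=1$ and $k(x)=(2\pi|x|)^{-1}$ if $d=2$. Here $\lambda>0$ is proportional to the speed, $g\in C^2(\R^d)$ is the undeformed profile, and $Kp$ is the elastic displacement. The inequality in \eqref{rey} accounts for cavitation. The offset $c\in\R$ is an unknown, to be determined by \eqref{load}. The viscosity $\eta\in C^1([0,\infty))$ is non-decreasing with $\eta(0)=1$. Besides $\eta\equiv1$, the usual choices are the law $\eta(t)=e^{\alpha t}$ of Barus and the law $\eta(t)=\exp(A(1+t/t_0)^z-A)$ of Roelands, where $0<z\le1$.

The problem has two singular features. First, under a heavy load the undeformed bodies overlap, so that $c+g$ takes negative values. The positivity of $h$, on which the ellipticity of \eqref{rey} depends, must then come from the solution itself. Second, \eqref{rey} is an inequality for Grubin's reduced pressure
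$$
w:=q(p)\,,\qquad q(t):=\int_0^t\frac{\rd\tau}{\eta(\tau)}\,,\qquad q_\infty:=q(\infty)\,.
$$
Since $q_\infty<\infty$ for the laws of Barus and Roelands, estimates on $w$ do not control $p$.

The existence theory began with Oden and Wu \cite{OW85} and Hu \cite{Hu90}, whose results require a constant viscosity or restrictions on the data. Rodrigues \cite{Ro93} derived $L_\infty$-estimates and obtained results which include a load constraint. Smallness conditions were removed by Bellout \cite{Be03} for line contacts, and by Bayada and Bellout \cite{BB05} for point contacts under a hypothesis on $\eta$ at infinity. Ciuperca and Tello \cite{CT11} studied the range of admissible offsets. We refer to \cite{BV07} for a survey. To the best of our knowledge, none of these works covers arbitrary prescribed loads and speeds. Heavily loaded contacts are described by formal asymptotics \cite{SEV13}, and bounds on $h^3/\eta$ are still taken as a hypothesis in recent numerical analysis \cite{Si22}.

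Throughout we assume that the dry contact takes place inside $\Omega$:
\begin{itemize}
\item[(H)] There are $c_H\in\R$ and a H\"older continuous function $p_H\ge0$ with compact support in $\Omega$ and integral $W$ such that $h_H:=c_H+g+Kp_H$ is non-negative in $\Omega$, positive on $\partial\Omega$, and zero on the support of $p_H$.
\end{itemize}
For $g(x)=|x|^2/2$, Hertz's solution $p_H$ is a multiple of $(a^2-|x|^2)_+^{1/2}$, with $a=(2W/\pi)^{1/2}$ if $d=1$ and $a=(3W/8)^{1/3}$ if $d=2$ \cite{Jo85}. In this case (H) holds for any load as soon as $\Omega$ contains the closed ball $\overline{B_a}$.

We call $(p,c)$ a \emph{weak solution} if $p\in L_1(\Omega)$ is non-negative and satisfies \eqref{load}, $h$ lies a.e.\ in $\Omega$ between two positive constants, and $w=q(p)\in H_0^1(\Omega)$ satisfies
\begin{equation}\label{vi}
\int_\Omega h^3\nabla w\cdot\nabla(v-w)\ge\lambda\int_\Omega h\,\partial_1(v-w)
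\end{equation}
for all non-negative $v\in H_0^1(\Omega)$. Our first result includes the case of constant viscosity.

\begin{theorem}\label{T1}
Let $d\in\{1,2\}$ and assume that, for some $\eta_1>0$,
\begin{equation}\label{Q}
\eta(t)\le\eta_1(1+t)^2\,,\qquad t\ge0\,.
\end{equation}
For each $\lambda>0$ there is a weak solution with $p\in W_r^2(\Omega)$ for all $r<\infty$ and $0<h\in C^1(\overline\Omega)$.
\end{theorem}

The next result applies to the laws of Barus ($\gamma=0$) and Roelands ($\gamma=1-z$).

\begin{theorem}\label{T2}
Let $d=1$ and assume that, for some $\eta_1>0$ and $\gamma\in[0,1)$,
\begin{equation}\label{R}
\eta(t)\big(q_\infty-q(t)\big)\le\eta_1(1+t)^\gamma\,,\qquad t\ge0\,.
\end{equation}
For each $\lambda>0$ there is a weak solution with $p\in L_r(\Omega)$, $h\in W_r^1(\Omega)$, and $w\in W_r^2(\Omega)$ for all $r\in(1,2)$.
\end{theorem}

Theorem~\ref{T2} does not assert that $p$ is bounded. The pressure has a sharp peak near the outlet, first computed by Petrusevich \cite{Pe51}, and whether this spike is finite has long been debated \cite{Ko84,Ha89}. It is infinite in Greenwood's approximate theory \cite{Gr72}, while it is smooth in the computations of \cite{BG88}. We prove that the pressure can be infinite in the full model.

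\begin{theorem}\label{T3}
Let $d=1$, $g(x)=x^2/2$, $\Omega\supset[-a,a]$, and $\lambda>0$. There is $\alpha_0>0$ such that, if $\eta(t)=e^{\alpha t}$ with $\alpha\ge\alpha_0$, then every weak solution satisfies $p\notin L_\infty(\Omega)$.
\end{theorem}

For point contacts with the Barus law our result is weaker. If $q_\infty<\infty$, a \emph{relaxed solution} is defined like a weak solution, except that the pressure is a measure
$$
p=q^{-1}(w)\rd x+\sigma\,.
$$
Here $w\in H_0^1(\Omega)\cap C(\overline\Omega)$ takes values in $[0,q_\infty]$, the compact set $Z:=\{w=q_\infty\}$ has Lebesgue measure zero, and $\sigma\ge0$ is a measure supported in $Z$.

\begin{theorem}\label{T4}
Let $d=2$ and assume that $\eta(t)\ge e^{\alpha t}/\eta_1$ for some $\alpha,\eta_1>0$ and all $t\ge 0$. For each $\lambda>0$ there is a relaxed solution, and $\sigma$ vanishes on sets of finite length.
\end{theorem}

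We do not know whether $\sigma=0$ in Theorem~\ref{T4}. The Roelands law with $z<1$ for point contacts is also left open, as is uniqueness.

The main step is a lower bound on $h$ at bounded load. A comparison with the dry contact shows that $h$ grows sublinearly, on average, away from its minimum. An entropy estimate controls a weighted integral of $1/h$, which is incompatible with such a flat minimum if $\min h$ is small. The entropy $1/h$ comes from thin film equations \cite{BF90,IM11}. Playing the integrability of a reciprocal against the growth from a minimum is a known device, see \cite{BF90,HK09} and \cite[Lemma~3.3]{LW16}. The upper bounds rest on maximum principles for $(-\Delta)^{1/2}$.

In Section~\ref{sec2} we introduce a problem with capped pressure and state the lower bound, whose proof is postponed to Section~\ref{sec5}. The existence theorems are proved in Section~\ref{sec3} and Theorem~\ref{T3} in Section~\ref{sec4}.

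\section{Some properties of the pressure and the film thickness}\label{sec2}

We extend $p$ and $w$ by zero to $\R^d$. Since only the values of $g$ in $\overline\Omega$ matter, we may assume that $g$ has compact support. The function $q$ is concave with $q(t)\le t$. With $\omega_1:=1/\pi$ and $\omega_2:=1/(2\pi)$, let
$$
\Lambda f(x):=(-\Delta)^{1/2}f(x)=\omega_d\,\mathrm{p.v.}\!\int_{\R^d}\frac{f(x)-f(y)}{|x-y|^{d+1}}\rd y\,,
$$
so that $\Lambda Kp=p$ and $-\Delta Kp=\Lambda p$. Viewed as a radial function of $(x,t)\in\R^{d+1}$, the kernel $k$ is a multiple of the fundamental solution of the Laplacian, and
$$
-\partial_tk(x,t)=\mathcal P_t(x):=\omega_d\,t\,(t^2+|x|^2)^{-(d+1)/2}
$$
is the Poisson kernel. Constants $C$ depend only on the data, and never on the numbers $N$ and $s$ introduced next.

\subsection{The capped pressure}

Given $N>0$, we call $(p,c)$ a \emph{capped solution} if $p\in H_0^1(\Omega)$ and
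$$
0\le p\le N\,,\qquad\int_\Omega p\le W\,,\qquad s:=\min_{\overline\Omega}h>0\,,
$$
and if $w=q(p)$ satisfies \eqref{vi} for all $v\in H_0^1(\Omega)$ with $0\le v\le q(N)$.

\begin{lemma}\label{L21}
A capped solution satisfies $p,w,h\in W_r^2(\Omega)$ for all $r<\infty$, and
\begin{equation}\label{eq}
\lambda\partial_1h-\dv(h^3\nabla w)=\mu-\nu\,,\qquad|\dv(h^3\nabla w)|\le\lambda|\partial_1h|\,,
\end{equation}
where $\mu\ge0$ vanishes on $\{p>0\}$ and $\nu\ge0$ vanishes on $\{p<N\}$. Moreover,
\begin{equation}\label{dis}
\int_\Omega h^3\frac{|\nabla p|^2}{\eta(p)}+N\int_\Omega\nu\le C\,,\qquad|c-s|+\|h-s\|_{L_{3/2}(\Omega)}\le C\,.
\end{equation}
\end{lemma}

\begin{proof}
As $p$ is bounded, $h\in W_r^1(\Omega)$ by the Calder\'on--Zygmund inequality. The Lewy--Stampacchia inequality for the double obstacle problem and elliptic regularity \cite{Tr87} give \eqref{eq} and $w\in W_r^2(\Omega)$. Hence $p\in W_r^2(\Omega)$. In particular $p$ is Lipschitz continuous on $\R^d$, so that $Kp\in W^2_{r,loc}(\R^d)$.

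We multiply \eqref{eq} by $p$ and note that $\int p\,\partial_1Kp=0$, since $\partial_1k$ is odd. The first expression in \eqref{dis} therefore equals $-\lambda\int p\,\partial_1g\le C$. The second estimate follows from $\|Kp\|_{L_{3/2}(\Omega)}\le CW$ and $Kp\ge-CW$ in $\Omega$.
\end{proof}

\subsection{The film thickness}

The first assertion below is an instance of the domination principle of potential theory \cite{La72}.

\begin{lemma}\label{L22}
A capped solution satisfies $h\ge s+h_H$ in $\overline\Omega$. If $x_0\in\overline\Omega$ and $h(x_0)=s$, then $h_H(x_0)=0$ and, for all $t>0$,
\begin{equation}\label{flat}
\int_{B_t(x_0)}p\le Ct^d\,,\qquad\int_\Omega\frac{h(x)\rd x}{(s^2+|x-x_0|^2)^{(d+1)/2}}\le C\,.
\end{equation}
\end{lemma}

\begin{proof}
For $X\in\R^{d+1}$ set
$$
V(X):=\int k(X-y)p_H(y)\rd y\,,\quad U(X):=c-c_H-s+\int k(X-y)(p-p_H)(y)\rd y\,,
$$
and $V_0:=\max V$. Then $U=h-s-h_H$ on $\overline\Omega$. The function $U$ is continuous, non-negative on the support $\Sigma$ of $p_H$, and superharmonic in $\R^{d+1}\setminus\Sigma$. We claim that $U\ge0$.

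If $d=1$, then $U$ is bounded from below since $\int(p-p_H)\le0$, and $V\to-\infty$ at infinity. The minimum principle gives $U+\varepsilon(V_0-V)\ge0$ for all $\varepsilon>0$. If $d=2$, then $U$ has a limit $U_\infty$ at infinity. Were $U_\infty$ negative, the minimum principle would give $U-U_\infty\ge|U_\infty|V/V_0$. Multiplying by $|X|$ and letting $|X|\to\infty$ would yield $\int(p-p_H)>0$, which is false. Hence $U_\infty\ge0$, and the minimum principle proves the claim.

Now let $x_0=0$ be a minimum point of $h$. Then $h_H(0)=U(0,0)=0$, so $0\in\Omega$ and
$$
U(0,t)+\int_0^t(\mathcal P_\tau*p)(0)\rd\tau=\int_0^t(\mathcal P_\tau*p_H)(0)\rd\tau\le t\|p_H\|_\infty\,.
$$
Both terms on the left are non-negative. Since $\int_0^t\mathcal P_\tau(y)\rd\tau\ge t^{1-d}/C$ for $|y|\le t$, the first estimate in \eqref{flat} follows. A non-negative harmonic function in a half-space dominates the Poisson integral of its boundary values. Thus $\int\mathcal P_s(x)U(x,0)\rd x\le U(0,s)\le Cs$. Finally, $\nabla h_H$ is H\"older continuous and vanishes at $0$, so $h_H(x)\le C|x|^{1+\theta}$ for some $\theta>0$. The second estimate follows from $h=s+h_H+U$.
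\end{proof}

\begin{proposition}\label{P23}
Assume \eqref{Q} or $q_\infty<\infty$. There is $s_*\in(0,1)$ such that every capped solution with $Ns^2\ge1$ satisfies $s>s_*$. The number $s_*$ depends on $\eta$ only through $\eta_1$ in the first case, and only through an upper bound on $q_\infty$ in the second.
\end{proposition}

\begin{proof}
This is proved in Section~\ref{sec5}.
\end{proof}

\section{A fixed point problem with constraint}\label{sec3}

We use the minimal thickness, rather than the offset, as the unknown which enforces \eqref{load}.

\begin{proposition}\label{P31}
Assume \eqref{Q} or $q_\infty<\infty$. There is $s^*>1$ such that, for each $N\ge s_*^{-2}$, there is a capped solution $(p_N,c_N)$ satisfying \eqref{load} and $s_*<s\le s^*$.
\end{proposition}

\begin{proof}
Given $h\in C(\overline\Omega)$ with minimum $s>0$, inequality \eqref{vi} has a unique solution $w$ in $\{v\in H_0^1(\Omega):0\le v\le q(N)\}$, and $w$ depends continuously on $h$. Taking $v=\min\{w,t\}$ with $t\ge0$ gives
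\begin{equation}\label{stam}
\int_{\{w>t\}}|\nabla w|^2\le s^{-3}\int_{\{w>t\}}h^3|\nabla w|^2\le\lambda^2s^{-4}\,|\{w>t\}|\,.
\end{equation}
Hence $\|w\|_\infty\le C(\Omega)\lambda s^{-2}$ by Stampacchia's lemma. We fix $s^*>1$ such that this bound is less than $q(W/|\Omega|)$ for $s=s^*$.

Let $\mathcal S$ be the set of $(s,p)\in[s_*,s^*]\times L_4(\Omega)$ with $0\le p\le N$ and $\int p\le W$. For $(s,p)\in\mathcal S$ set $h:=s+g+Kp-\min_{\overline\Omega}(g+Kp)$, let $w$ be as above, and put $\hat p:=q^{-1}(w)$ and $\hat W:=\int\hat p$. Denoting the projection of $\R$ onto $[s_*,s^*]$ by $\Pi$, define
$$
T(s,p):=\Big(\Pi(s+\hat W-W)\,,\ \frac{W\hat p}{\max\{\hat W,W\}}\Big)\,.
$$
The map $T:\mathcal S\to\mathcal S$ is continuous because $K$ is bounded from $L_4(\Omega)$ to $C(\overline\Omega)$, and it is compact by \eqref{stam}. By Schauder's theorem it has a fixed point $(s,p)$.

If $\hat W>W$, then $s=s^*$, and the choice of $s^*$ gives $\hat W<W$, a contradiction. Thus $\hat W\le W$ and $p=\hat p$, and we have a capped solution. Proposition~\ref{P23} gives $s>s_*$, which excludes $\hat W<W$.
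\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Consider the solutions of Proposition~\ref{P31}. By \eqref{Q} and \eqref{dis}, $\log(1+p_N)$ is bounded in $H_0^1(\Omega)$. Trudinger's inequality shows that $p_N$ is bounded in $L_r(\Omega)$ for all $r<\infty$. Hence $h_N\ge s_*$ is bounded in $W_r^1(\Omega)$, and $w_N$ is bounded in $W_r^2(\Omega)$ by \eqref{eq}.

If $q_\infty=\infty$, then $p_N$ is uniformly bounded. Otherwise let $m$ be the minimum of $q_\infty-w_N$, attained at $x_m$. By \eqref{Q},
$$
\frac1{\eta_1(1+p_N(x))}\le q_\infty-w_N(x)\le m+C|x-x_m|\,,\qquad x\in\Omega\,.
$$
Therefore $\int_\Omega(m+C|x-x_m|)^{-3}\rd x\le C$, which forces $m\ge1/C$. Again $p_N$ is uniformly bounded. For large $N$ we thus have $\nu=0$, and $(p_N,c_N)$ is the desired solution.
\end{proof}

For the other viscosity laws the cap has to be removed by a limit.

\begin{lemma}\label{L32}
Let $q_\infty<\infty$, and assume that the solutions of Proposition~\ref{P31} satisfy $h_N\le C$ in $\Omega$. Then a subsequence converges, as $N\to\infty$, to a relaxed solution.
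\end{lemma}

\begin{proof}
The functions $w_N$ are bounded in $H_0^1(\Omega)$ by \eqref{stam}. For $0\le t\le q(N)$ and cutoff functions $\zeta$, the test functions $w_N\mp\zeta^2(w_N-t)_\pm$ are admissible in \eqref{vi}; for the upper sign, $\zeta$ need not vanish on $\partial\Omega$. Since $s_*\le h_N\le C$, they yield uniform Caccioppoli inequalities, and De Giorgi's theorem \cite[Chapter~7]{Gi03} bounds $w_N$ in a H\"older space on $\overline\Omega$.

Along a subsequence, $c_N\to c$, $w_N\to w$ uniformly and weakly in $H_0^1(\Omega)$, and $p_N\to p$ weakly as measures on $\overline\Omega$. Then $h_N\to h=c+g+Kp$ in $L_1(\Omega)$. On $Z=\{w=q_\infty\}$ we have $p_N\to\infty$, so $|Z|=0$ by Fatou's lemma. In $\overline\Omega\setminus Z$ we have $p_N\to q^{-1}(w)$ locally uniformly. Thus $p$ has the required form and mass $W$.

By \eqref{dis}, $\nu_N\to0$ in $L_1(\Omega)$. Hence $\mu:=\lambda\partial_1h-\dv(h^3\nabla w)\in H^{-1}(\Omega)$ is non-negative and vanishes in $\{w>0\}$. It follows that $\langle\mu,w\rangle=\lim_{\varepsilon\to0}\langle\mu,(w-\varepsilon)_+\rangle=0$, which proves \eqref{vi}.
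\end{proof}

\subsection{Line contacts}

Let $\Omega=(x_-,x_+)$, and let $\mathcal H$ be the Hilbert transform, so that $(Kp)'=-\mathcal Hp$ and $\Lambda p=\mathcal Hp'$.

\begin{lemma}\label{L33}
Let $d=1$ and $r\in(1,2)$, and assume \eqref{R}. Every capped solution with $s\ge s_*$ satisfies $\|p\|_{L_r(\Omega)}+\|h'\|_{L_r(\Omega)}\le C$, where $C$ depends on $\eta$ only through $\eta_1$, $\gamma$, and $s_*$.
\end{lemma}

\begin{proof}
Fix $\kappa\in(0,1]$ with $r(\pi/2+\arctan\kappa)<\pi$, and set $f:=(Kp)'-\kappa p$ and $L:=\sup_\R f$. In the first two steps we show that $L\le C$. We may assume $L\ge2+2\|g'\|_\infty$. Since $f$ is continuous and tends to zero at infinity, $L=f(x_*)$ for some $x_*$.

\textbf{Step~1: The maximum point.} We have $x_*\ne x_+$, since $f(x_+)\le0$. If $p'(x_-+0)>0$, then $(Kp)''=-\mathcal Hp'$ tends to $+\infty$ as $x\downarrow x_-$, and so $x_*\ne x_-$. In all remaining cases $p'$, and hence $f'$, is H\"older continuous near $x_*$. As $\Lambda f=(1+\kappa^2)p'+\kappa f'$, we obtain
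\begin{equation}\label{max1}
(1+\kappa^2)\,p'(x_*)=\frac1\pi\int_\R\frac{L-f(x)}{(x-x_*)^2}\rd x>0\,.
\end{equation}
In particular $x_*\in\Omega$ and $p_*:=p(x_*)\in(0,N)$.

Next, $Kp(x)\le Kp(x-t)+Lt+W$ for $t>0$. Averaging over $t\in(0,1/L)$ gives $Kp\le C\log L$. With $M:=\max_{\overline\Omega}h$ it follows that $M/s\le C\log L$.

\textbf{Step~2: The flow downstream.} Let $x_1\in\Omega$ be the first zero of $p'$ to the right of $x_*$. By \eqref{eq}, $h^3w'=\lambda(h-Q)$ on $[x_*,x_1]$, where $Q=h(x_1)<h(x_*)$. Since $h'(x_*)>0$, there is a first point $x_*+t\in(x_*,x_1)$ at which $h$ returns to the value $h(x_*)$. On $J:=(x_*,x_*+t)$ we have $w'\ge(s/M)^3w'(x_*)$, and $\int_Jw'\le q_\infty-q(p_*)$. Hence \eqref{R} gives
$$
t\,p'(x_*)\le C(\log L)^3(1+p_*)^\gamma\,.
$$
On the other hand, $\int_Jh'=0$ and \eqref{max1} imply
$$
t\Big(\frac L2+\kappa p_*\Big)\le\int_J(L+g'+\kappa p)=\int_J(L-f)\le2\pi t^2p'(x_*)\,.
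$$
Thus $L/2+\kappa p_*\le C(\log L)^3(1+p_*)^\gamma$. Since $\gamma<1$, Young's inequality yields $L\le C$.

\textbf{Step~3: Integrability.} We use a classical argument of Smirnov. By the first two steps, $f\le L_1$ for a constant $L_1>0$. The function
$$
F(\zeta):=iL_1+\frac i\pi\int\frac{p(y)}{\zeta-y}\rd y
$$
is bounded and holomorphic in the upper half-plane, with boundary values $p+i(\mathcal Hp+L_1)$. Its argument therefore lies in $[-\arctan\kappa,\pi/2]$. If $\vartheta$ is the midpoint of this interval, then $G:=\operatorname{Re}(e^{-i\vartheta}F)^r\ge|F|^r/C$ by the choice of $\kappa$. Poisson's formula gives
$$
\int_\R\frac{|F(x)|^r}{1+x^2}\rd x\le CG(i)\le C(L_1+W)^r\,,
$$
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Condition \eqref{R} implies $q_\infty\le\eta_1$. By Proposition~\ref{P31}, Lemma~\ref{L33}, and \eqref{eq}, the functions $p_N$, $h_N$, and $w_N$ are bounded in $L_r$, $W_r^1$, and $W_r^2$, respectively, for all $r\in(1,2)$. Lemma~\ref{L32} applies, and $\sigma=0$ because $p\in L_r(\Omega)$ and $|Z|=0$.
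\end{proof}

\subsection{Point contacts}

The bound on $h$ is obtained by tilting its graph. At the top of the tilted graph the gap widens in the direction of motion. We show that this is impossible where $w$ is exponentially close to $q_\infty$.

\begin{lemma}\label{L34}
Under the assumptions of Theorem~\ref{T4}, the solutions of Proposition~\ref{P31} satisfy $h_N\le C$.
\end{lemma}

\begin{proof}
We drop the index $N$ and regard $h=c+g+Kp$ as a function on $\R^2$. Set $A:=4+24/\alpha$, and fix $\varphi\in C_c^\infty(\R^2)$ which equals $x_1$ within distance one of $\Omega$. Let $M:=\sup(h-A\varphi)$. Since $|c|\le C$ and $h\to c$ at infinity, we may assume that $M$ is large and attained. After a translation it is attained at $0$. Put $P:=p(0)$ and $u:=M-h+A\varphi\ge0$.

\textbf{Step~1: A good scale.} We have $\Lambda u=-p-\Lambda(g-A\varphi)\le C$, and evaluation at $0$ gives
$$
\frac1{2\pi}\int_{\R^2}\frac{u(x)}{|x|^3}\rd x\le P+C\,.
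$$
Restricting the integral to $1<|x|<2$ shows that $M\le C(1+P)$. It thus suffices to bound $P$. We assume that $P$ is large, so that $0\in\Omega$, $1\le h_0:=h(0)\le CP$, and $\int u/|x|^3\le4\pi P$. In $B_1$ we have $h=h_0+Ax_1-u$.

Since $\partial_t(\mathcal P_t*u)=-\mathcal P_t*\Lambda u\ge-C$ and $\mathcal P_{|x|}(x-y)\le C|x|/|y|^3$, we find
$$
u(x)\le(\mathcal P_{|x|}*u)(x)+C|x|\le CP|x|\,.
$$
Moreover, $\int_0^\infty r^{-3}\int_{B_r}u/|x|\rd x\rd r\le2\pi P$. Hence there is $r$ with
\begin{equation}\label{scale}
e^{-\alpha P/3}\le r\le e^{-\alpha P/6}\,,\qquad\int_{B_r}\frac{u(x)}{|x|}\rd x\le\frac{12\pi}\alpha r^2\,.
\end{equation}
In $B_r$ we have $|h-h_0|\le CPr$ and $|h^3/h_0^3-1|\le CPr\le1/2$.

\textbf{Step~2: A barrier.} Let $z,z_0\in H_0^1(B_r)$ solve
$$
-\dv(h^3\nabla z)=\lambda\partial_1h\,,\qquad-h_0^3\Delta z_0=\lambda\partial_1h\,.
$$
The Green function $(2\pi)^{-1}\log(r/|x|)$ and \eqref{scale} give
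$$
\frac{h_0^3}\lambda z_0(0)\ge\frac{Ar^2}4-\frac1{2\pi}\int_{B_r}\frac u{|x|}\ge r^2\,.
$$
Writing $\partial_1h=\partial_1(h-h_0)$, we infer from the Calder\'on--Zygmund estimate that $\|\nabla z_0\|_{L_4}\le Ch_0^{-3}Pr^{3/2}$. Recall Stampacchia's estimate: if $v\in H_0^1(B_r)$ solves $-\dv(b\nabla v)=\dv F$ with $1/2\le b\le3/2$, then $\|v\|_\infty\le Cr^{1/2}\|F\|_{L_4}$. Applied to $z$ and $z-z_0$, it yields
$$
\|z\|_\infty\le Ch_0^{-3}Pr^2\,,\qquad\|z-z_0\|_\infty\le Ch_0^{-3}P^2r^3\,.
$$
For large $P$ we thus have $\|z\|_\infty\le q_\infty/2$ and $z(0)\ge\lambda r^2/(2h_0^3)$.

The function $\zeta:=(w+z-q_\infty)_+\in H_0^1(B_r)$ vanishes where $w\le q_\infty/2$. Testing \eqref{eq} and the equation for $z$ with $\zeta$ gives $\int h^3|\nabla\zeta|^2=-\int\nu\zeta\le0$, so $\zeta=0$. Consequently,
$$
\frac{e^{-2\alpha P/3}}{CP^3}\le z(0)\le q_\infty-q(P)\le\frac{\eta_1}\alpha e^{-\alpha P}\,,
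$$
which bounds $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Lemmas~\ref{L32} and~\ref{L34} provide a relaxed solution. By lower semicontinuity, $K\sigma\le\liminf Kp_N\le C$ everywhere in $\overline\Omega$. Hence $\sigma$ does not charge sets of zero Newtonian capacity in $\R^3$. These include all sets of finite length \cite[Theorem~8.7]{Ma95}.
\end{proof}

\section{The pressure spike}\label{sec4}

We show that a bounded pressure dissipates little energy when $\alpha$ is large. This forces it to be close to $p_H$, which is incompatible with the condition at the outlet.

Assume the setting of Theorem~\ref{T3}. Let $\alpha\ge1$, and let $(p,c)$ be a weak solution with bounded $p$. In this section, constants do not depend on $\alpha$. For all large $N$, $(p,c)$ is a capped solution with $\nu=0$. Since $q_\infty\le1$ and \eqref{R} holds with $\eta_1=1$ and $\gamma=0$, Proposition~\ref{P23} and Lemma~\ref{L33} give
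\begin{equation}\label{unif}
s>s_*\,,\qquad\|p\|_{L_{3/2}(\Omega)}+\|h'\|_{L_{3/2}(\Omega)}\le C\,,\qquad\max_{\overline\Omega}h\le s+C\le Cs\,.
\end{equation}
By \eqref{eq}, the flux $Q:=h-h^3w'/\lambda$ is non-decreasing, and it is constant on each component of $\{p>0\}$. It equals $h$ at the critical points of $p$, so that $s\le Q\le s+C$. With $y:=e^{-\alpha p}=1-\alpha w$ and $\beta:=\alpha\lambda/s^3$, we have
\begin{equation}\label{ode}
y'=\beta\,(s/h)^3\,(Q-h)\,,\qquad0<y\le1\,,\qquad y(x_\pm)=1\,.
\end{equation}
As $\min y\le e^{-W/|\Omega|}$, it follows that $\beta\ge1/C$.

\begin{lemma}\label{L41}
We have $\int_\Omega(p+|p'|)\,|h-Q|\le C/\alpha$.
\end{lemma}

\begin{proof}
We use a variant of Glaeser's inequality \cite{Gl63}. Let $\mathcal M$ be the Hardy--Littlewood maximal function of $h'\mathbf 1_\Omega$. By \eqref{unif}, it is bounded in $L_{3/2}$. Let $x\in\Omega$ with $\delta:=|h(x)-Q(x)|>0$. Moving from $x$ in the direction in which $y$ decreases, we stay in one component of $\{p>0\}$ until $y'$ vanishes. Let $t$ be the first distance at which $|h-Q|=\delta/2$. Then $y(x)\ge\beta\delta t/C$ by \eqref{ode}, and $\delta/2\le2t\mathcal M(x)$. Therefore
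$$
\beta\,|h-Q|^2\le Cy\,\mathcal M\quad\text{in }\Omega\,.
$$
Since $p=|\log y|/\alpha$ and $|p'|=|y'|/(\alpha y)$, we deduce that
$$
|p'|\,|h-Q|\le\frac C\alpha\mathcal M\,,\qquad p\,|h-Q|\le\frac C\alpha\sqrt y\,|\log y|\,\mathcal M^{1/2}\le\frac C\alpha\mathcal M^{1/2}\,.
$$
Integration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that there are bounded weak solutions $(p_n,c_n)$ with $\alpha_n\to\infty$. By \eqref{unif} we may assume that $p_n\rightharpoonup p_\infty$ in $L_{3/2}(\Omega)$. Let $\psi$ be a polynomial. Since $p_nQ_n'=0$, Lemma~\ref{L41} gives
$$
\int\psi p_nh_n'=-\int(\psi p_n)'(h_n-Q_n)\longrightarrow0\,.
$$
Inserting $h_n'=x-\mathcal Hp_n$ and symmetrizing, we find in the limit
\begin{equation}\label{loop}
\int x\psi(x)p_\infty(x)\rd x=\frac1{2\pi}\iint\frac{\psi(x)-\psi(\xi)}{x-\xi}\,p_\infty(x)p_\infty(\xi)\rd x\rd\xi\,.
\end{equation}
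As in the derivation of the semicircle law for random matrices, \eqref{loop} determines all moments of $p_\infty$ recursively from its mass. The function $p_H$ has the same mass and also satisfies \eqref{loop}, because $p_Hh_H'=0$. Hence $p_\infty=p_H$.

It follows that $h_n-s_n\to h_H$ uniformly and that $\int p_n(h_n-s_n)\to\int p_Hh_H=0$. By Lemma~\ref{L41}, also $\int p_n(Q_n-s_n)\to0$. For large $n$, the set $\{x\in(-a,a):p_n(x)\ge W/(4a)\}$ carries at least the load $W/4$. It thus contains points $x_n$ with
$$
y_n(x_n)\to0\,,\qquad0\le\varepsilon_n:=Q_n(x_n)-s_n\to0\,.
$$
On $(x_-,-a)$, the monotonicity of $Q_n$ and Lemma~\ref{L22} give $Q_n-h_n\le\varepsilon_n-h_H$. As $h_H(x_-)>0$, \eqref{ode} shows that $y_n'\le-\beta_n/C$ on a fixed interval next to $x_-$. Hence $\beta_n\le C$.

On the component of $\{p_n>0\}$ containing $x_n$ we therefore have $y_n'\le\beta_n\varepsilon_n\le C\varepsilon_n$. At its right end point $y_n=1$, so that $1\le y_n(x_n)+C\varepsilon_n\to0$. This is a contradiction.
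\end{proof}

\section{Positivity of the film thickness}\label{sec5}

It remains to prove Proposition~\ref{P23}. Fix $\delta\in(0,1)$ so small that
$$
\mathcal C:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\delta\}
$$
is a tubular collar of $\partial\Omega$ in which $h_H\ge\delta$. Set $\Omega_1:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta/4\}$.

Let $(p,c)$ be a capped solution with $Ns^2\ge1$ and $s\le\delta/8$. By Lemma~\ref{L22}, $h\ge\delta$ in $\mathcal C$, and $h$ attains its minimum in $\Omega\setminus\mathcal C$. We take the minimum point as the origin and put
$$
\rho(x):=(s^2+|x|^2)^{1/2}\,,\qquad\ell:=\log(1/s)\ge1\,,
$$
$$
\mathcal D(x,y):=\big(w(x)-w(y)\big)\big(p(x)-p(y)\big)\ge0\,.
$$
Our goal is to show that $\ell\le C$.

\subsection{Auxiliary results}

We begin with a localized entropy inequality.

\begin{lemma}\label{L51}
If $\chi\in C_c^\infty(\Omega)$ and $0\le\chi\le3$, then
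\begin{multline}\label{ent}
-\lambda\int\frac{\partial_1\chi}h+\omega_d\iint\min\{\chi(x),\chi(y)\}\frac{\mathcal D(x,y)}{|x-y|^{d+1}}\rd x\rd y\\
\le C+2\int pw\,(\Lambda\chi)_-+R(\chi)\,,
\end{multline}
where
\begin{equation}\label{RR}
R(\chi):=\int w\nabla\chi\cdot\nabla h-\int wh\Delta\chi=-\int h\nabla w\cdot\nabla\chi-2\int wh\Delta\chi\,.
\end{equation}
\end{lemma}

\begin{proof}
We multiply \eqref{eq} by $\chi h^{-2}$. Since $\mu\ge0$, and $\int\nu\chi h^{-2}\le C/(Ns^2)\le C$ by \eqref{dis},
$$
-\lambda\int\frac{\partial_1\chi}h+2\int\chi\nabla w\cdot\nabla h\le C+\int h\nabla w\cdot\nabla\chi\,.
$$
We integrate the second term by parts and use $-\Delta h=\Lambda p-\Delta g$, $\int w\le W$, and $\int\dv(wh\nabla\chi)=0$. This gives
$$
-\lambda\int\frac{\partial_1\chi}h+2\int\chi w\Lambda p\le C+R(\chi)\,.
$$
We now argue as in the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC04}. The function $\Psi(t):=\int_0^tq$ is convex, so that
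$$
B(x,y):=\Psi(p(y))-\Psi(p(x))-w(x)\big(p(y)-p(x)\big)\ge0\,.
$$
The definition of $\Lambda$ yields
$$
\int\chi w\Lambda p=\int\Psi(p)\Lambda\chi+\omega_d\iint\frac{\chi(x)B(x,y)}{|x-y|^{d+1}}\rd x\rd y\,.
$$
Since $B(x,y)+B(y,x)=\mathcal D(x,y)$ and $0\le\Psi(p)\le pw$, we obtain \eqref{ent}.
\end{proof}

\begin{lemma}\label{L52}
We have
$$
\int_{\mathcal C}pw\le C\,,\qquad D:=\iint_{\Omega_1\times\Omega_1}\frac{\mathcal D(x,y)}{|x-y|^{d+1}}\rd x\rd y\le C\,.
$$
\end{lemma}

\begin{proof}
If $q_\infty<\infty$, then $\int pw\le q_\infty W$. Under \eqref{Q}, $\log(1+p)$ is bounded in $H^1(\mathcal C)$ by \eqref{dis} and Poincar\'e's inequality. Trudinger's inequality then gives $\int_{\mathcal C}pw\le\int_{\mathcal C}p^2\le C$.

In both cases \eqref{dis} bounds $\int h^3|\nabla w|^2$, since $\eta\ge1$. As $h\ge\delta$ in $\mathcal C$, it follows that $\int_{\mathcal C}h|\nabla w|\le C$ and $\|w\|_{L_3(\mathcal C)}\le C$. Hence also $\int_{\mathcal C}wh\le C$ by \eqref{dis}.

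Fix $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$ and $\phi=1$ in $\Omega_1$. Outside $\mathcal C$, the derivatives of $\phi$ and the function $(\Lambda\phi)_-$ vanish in $\Omega$. The bound on $D$ follows from \eqref{ent} with $\chi=\phi$ and the second expression in \eqref{RR}.
\end{proof}

\begin{lemma}\label{L53}
We have $E:=\int_\Omega p(1+w)/\rho\le C\ell^{2-d}$.
\end{lemma}

\begin{proof}
A dyadic decomposition and \eqref{flat} give $\int p/\rho\le C\ell^{2-d}$. By \eqref{flat} there is also a constant $L$ such that $p\le L$ on at least half of each ball $B_t$. If $p(x)\le L<p(y)$, then
$$
\mathcal D(x,y)\ge\big(w(y)-q(L)\big)\big(p(y)-L\big)\ge p(y)w(y)-2Lp(y)\,.
$$
For $y\in\Omega_1$ with $p(y)>L$, we integrate over those $x$ in the ball of radius $\min\{|y|,\delta/2\}$ about $0$ for which $p(x)\le L$. There $|x-y|\le2|y|$. As $pw\le Lp$ where $p\le L$, we obtain
$$
\int_{\Omega_1}\frac{(pw-2Lp)_+}{|y|}\rd y\le CD\,.
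$$
Since $\rho\ge\delta/2$ in $\Omega\setminus\Omega_1\subset\mathcal C$, Lemma~\ref{L52} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{P23}}

Fix $\phi_0\in C_c^\infty(\Omega)$ with values in $[0,1]$ which equals $0$ where $\operatorname{dist}(x,\partial\Omega)\le\delta/2$ and $1$ where $\operatorname{dist}(x,\partial\Omega)\ge3\delta/4$. We apply \eqref{ent} with
$$
\chi(x):=\phi_0(x)\Big(2-\frac{x_1}{\rho(x)}\Big)\,.
$$
Clearly $|\nabla\chi|\le C/\rho$ and $|\nabla^2\chi|\le C/\rho^2$. Splitting the integral defining $\Lambda\chi(x)$ at $|x-y|=\rho(x)/2$ shows that $|\Lambda\chi|\le C/\rho$. Since $\nabla\phi_0$ vanishes outside $\mathcal C$, we obtain
\begin{equation}\label{JJ}
J:=\int_{B_{\delta/4}}\frac{\rho^2-x_1^2}{\rho^3h}\le C\Big(1+E+\int\frac{wh}{\rho^2}+\Big|\int w\nabla\chi\cdot\nabla Kp\Big|\Big)\,.
\end{equation}
Here we used $\int w|\nabla\chi\cdot\nabla g|\le CE$, which holds because $w\le p$.

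\textbf{Step~1: The lower bound on $J$.} By the Cauchy--Schwarz inequality and \eqref{flat},
$$
\Big(\int_{B_{\delta/4}}\frac{(\rho^2-x_1^2)^{1/2}}{\rho^{(d+4)/2}}\Big)^2\le J\int_\Omega\frac h{\rho^{d+1}}\le CJ\,.
$$
The integrand on the left equals $s\rho^{-5/2}$ if $d=1$, and is at least $|x_2|\rho^{-3}$ if $d=2$. Thus
\begin{equation}\label{low}
CJ\ge1/s\quad\text{if }d=1\,,\qquad CJ\ge\ell^2\quad\text{if }d=2\,.
\end{equation}

\textbf{Step~2: The term $\int wh/\rho^2$.} From $|y|\le|x|+|x-y|$ we infer that
$$
k(x-y)-k(y)\le\Gamma(x,y):=|x-y|^{1-d}\log\Big(1+\frac{|x|}{|x-y|}\Big)\,.
$$
Since $h(0)=s$, this gives $h(x)\le C\rho(x)+\int\Gamma(x,y)p(y)\rd y$. We claim that
\begin{equation}\label{Gam}
\int_\Omega\Gamma(x,y)\rd y\le C\ell\rho(x)\,,\qquad\int_\Omega\frac{\Gamma(x,y)}{\rho(x)^2}\rd x\le\frac{C\ell}{\rho(y)}\,.
\end{equation}
The first bound follows in polar coordinates about $x$. For the second, consider first the region $|x-y|<\rho(y)/2$. There $\rho(x)$ is comparable to $\rho(y)$, and the contribution is at most $C/\rho(y)$. In the remaining region we have $\rho(x)\le3|x-y|$ and $\Gamma\le|x|/|x-y|^d$. The integrand is then at most $C\rho(y)^{-1}\rho(x)^{-d}$, and $\int_\Omega\rho^{-d}\le C\ell$.

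As $q$ is increasing, $w(x)p(y)\le p(x)w(x)+p(y)w(y)$. Together with \eqref{Gam} this yields
\begin{equation}\label{e1}
\int\frac{wh}{\rho^2}\le C\ell E\,.
\end{equation}

\textbf{Step~3: The term involving $\nabla Kp$.} We have $|\nabla k(x)|=\omega_d|x|^{-d}$ and $\mathrm{p.v.}\int\nabla\chi(x)\cdot\nabla k(x-y)\rd x=\Lambda\chi(y)$. Writing $w(x)=w(y)+(w(x)-w(y))$, we find
$$
\Big|\int w\nabla\chi\cdot\nabla Kp\Big|\le CE+C\int_\Omega\int_{\operatorname{supp}\chi}\frac{p(y)\,|w(x)-w(y)|}{\rho(x)\,|x-y|^d}\rd x\rd y\,.
$$
If $y\notin\Omega_1$, then $|x-y|\ge\delta/4$. By Lemma~\ref{L52}, these $y$ contribute at most
$$
CW\int\frac w\rho+C\int_\Omega\frac1\rho\int_{\mathcal C}pw\le C(E+\ell)\,.
$$
For $y\in\Omega_1$ we use the concavity of $q$. It shows that the slope of $q$ between $p(x)$ and $p(y)$ is at most $w(y)/p(y)$, so that
$$
p(y)^2|w(x)-w(y)|^2\le p(y)w(y)\,\mathcal D(x,y)\,.
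$$
By the Cauchy--Schwarz inequality, these $y$ contribute at most
$$
CD^{1/2}\Big(\int_\Omega p(y)w(y)\int_\Omega\frac{\rd x}{\rho(x)^2|x-y|^{d-1}}\rd y\Big)^{1/2}\,.
$$
The inner integral is at most $\pi/s$ if $d=1$. If $d=2$, it is at most $C\ell/\rho(y)$, by the same splitting as in Step~2. The contribution is therefore bounded by $C(E/s)^{1/2}$ and $C(\ell E)^{1/2}$, respectively.

\textbf{Step~4: Conclusion.} We insert \eqref{low}, \eqref{e1}, Step~3, and Lemma~\ref{L53} in \eqref{JJ}, and arrive at
$$
\frac1s\le C\ell^2+C\Big(\frac\ell s\Big)^{1/2}\quad\text{if }d=1\,,\qquad\ell^2\le C\ell\quad\text{if }d=2\,.
$$
In both cases $\ell\le C$. Apart from $\eta\ge1$ and its monotonicity, the viscosity law entered only in the first estimate of Lemma~\ref{L52}. The constants thus depend on $\eta$ as stated, and the proof is complete. \qed

\end{document}
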